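# A Positive Hamiltonian GKM Space that is not Homeomorphic to a Smooth Fano Variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian GKM space is positive if its first Chern class is positive on every invariant two-sphere. Charton and Kessler proved that in dimension six such a space has the GKM graph and the diffeomorphism type of a smooth Fano threefold. We show that both conclusions fail in dimension ten. We construct a positive Hamiltonian GKM space, a $\mathbb CP^1$-bundle over the Grassmannian of planes in $\mathbb C^4$, that is not homeomorphic to any smooth complex Fano variety. Its GKM graph belongs to a smooth Fano variety in characteristic three. We prove that this graph is realized neither by a Kähler manifold nor by a monotone symplectic manifold. The obstruction to monotonicity comes from the topology of symplectic four-manifolds.

## 1 Introduction

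A compact symplectic manifold $(M,\omega)$ is **monotone** if $c_1(M)=\lambda[\omega]$ for some $\lambda>0$. The basic examples are the smooth complex **Fano varieties**, that is, the projective manifolds with ample anticanonical bundle. Fine and Panov [7] showed that there are other examples. They also conjectured [8] that in dimension six a Hamiltonian circle action forces a monotone manifold to be diffeomorphic to a Fano variety.

Let a compact torus $T$ act effectively on a compact connected symplectic manifold with moment map $\phi$. The **complexity** of the action is $\frac12\dim M-\dim T$. The quadruple $(M,\omega,T,\phi)$ is a **Hamiltonian GKM space** if there are finitely many fixed points and the weights at each of them are pairwise linearly independent. The fixed points, the invariant two-spheres joining them, and the weights form the **GKM graph**. Following Charton and Kessler [2], we call the space **positive** if $c_1(M)$ is positive on each of these spheres.

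Positivity can be read from the graph, and monotone spaces are positive. If the space has an invariant compatible Kähler structure, then it is positive exactly when it is Fano. The main theorem of [2] states that every positive Hamiltonian GKM space of dimension six is diffeomorphic to a Fano threefold. Its proof shows that the graph determines the manifold, and that every positive graph that occurs is the graph of a Fano threefold. This leads to the following question.

**Question 1.1.** Let $(M,\omega,T,\phi)$ be a positive Hamiltonian GKM space of arbitrary dimension.

1. Is there a smooth Fano variety with the cohomology ring and the characteristic classes of $M$?
2. Is the graph of $M$ the graph of a smooth Fano variety, or at least of a monotone Hamiltonian GKM space?

Several results show that such spaces resemble Fano varieties. Konstantis, Sabatini and Zoller [16] bound the Chern numbers of monotone GKM$_3$ spaces in terms of the dimension and the Euler characteristic. Holmes [13] uses Gromov–Witten theory to prove analogues of the Kobayashi–Ochiai theorem and of rational chain connectedness for Hamiltonian GKM graphs.

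Two earlier examples point the other way. Tolman [20] found a Hamiltonian GKM six-manifold without an invariant Kähler structure. Goertsches, Konstantis and Zoller [9] found a Hamiltonian GKM eight-manifold that has the graph of an action on $\mathbb CP^3\times\mathbb CP^1$ but a different homotopy type. The first example lies in the dimension settled by [2], and the second has the graph of a Fano variety. So neither answers Question 1.1.

### 1.1 Results

We answer both parts of Question 1.1 in the negative.

Let $T=(S^1)^4/S^1$, where $S^1$ is the diagonal circle. Let $\varepsilon_1,\dots,\varepsilon_4$ be the coordinate characters of $(S^1)^4$. The dual lattice $\ell_T^*$ is generated by the differences $\varepsilon_i-\varepsilon_j$. Let $\Gamma$ be the graph whose twelve vertices are the ordered pairs $(i,j)$ of distinct elements of $\{1,2,3,4\}$, and whose edges are as follows. Here $k\notin\{i,j\}$.

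| Type | Edge | Weight at $(i,j)$ |
|---|---|---|
| I | $(i,j)\to(j,i)$ | $3(\varepsilon_j-\varepsilon_i)$ |
| II | $(i,j)\to(i,k)$ | $\varepsilon_k-\varepsilon_j$ |
| III | $(i,j)\to(k,j)$ | $\varepsilon_k-\varepsilon_i$ |

**Theorem 1.2.** There is a positive Hamiltonian GKM space of dimension ten and complexity two whose GKM graph is $\Gamma$. No Hamiltonian GKM space with graph $\Gamma$ is homeomorphic to a smooth complex Fano variety.

The obstruction involves only the integral cohomology ring and the characteristic classes. Our second theorem separates positivity from monotonicity.

**Theorem 1.3.** Let $(N,\omega,T,\phi)$ be any Hamiltonian GKM space with graph $\Gamma$. The spheres of type I have a common area $a$, the spheres of type II have a common area $b$, and
$$b\geq \tfrac32\,a .$$
The first Chern class takes the values $2$ and $1$ on these spheres. Hence $(N,\omega)$ is not monotone.

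**Corollary 1.4.** In every even dimension at least ten there is a positive Hamiltonian GKM space of complexity two whose graph is neither the graph of a monotone Hamiltonian GKM space, nor the graph of a Hamiltonian GKM space with an invariant compatible Kähler structure.

Since $\Gamma$ is realized, it satisfies every condition that holds for all Hamiltonian GKM graphs. This includes the conditions from Kirwan classes, integrality and Gromov–Witten theory. So an enumeration of positive graphs by such conditions, as in [2], must produce graphs without a monotone realization from dimension ten on.

Our results do not decide whether every *monotone* Hamiltonian GKM space is diffeomorphic to a Fano variety. In particular, we do not know whether our manifold has a monotone symplectic form that is not $T$-invariant.

The graph $\Gamma$ is suggested by algebraic geometry in characteristic three. It belongs to a flag variety twisted by Frobenius, one of the varieties studied by Haboush and Lauritzen [11]. Totaro [21] showed that varieties of this kind can be Fano and violate Kodaira vanishing. The topological counterpart of Frobenius is an unstable Adams operation, in the sense of Sullivan [19]. We need an equivariant version of this operation on one Grassmannian, and we obtain it from an explicit formula.

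### 1.2 Structure of the Article

- **Section 2.** We state the known results that we use.
- **Section 3.** We construct a positive Hamiltonian GKM space with graph $\Gamma$.
- **Section 4.** We compute its Riemann–Roch polynomial and prove Theorem 1.2.
- **Section 5.** We prove Theorem 1.3 and Corollary 1.4.

## 2 Preliminaries on Hamiltonian GKM Spaces and Fano Varieties

### 2.1 Equivariant Cohomology

Let $T$ act in a Hamiltonian way on a compact symplectic manifold $N$ with finitely many fixed points. By Kirwan's theorems, the restriction $H_T^*(N;\mathbb Z)\to H_T^*(N^T;\mathbb Z)$ is injective. Moreover, $H^*(N;\mathbb Z)$ is the quotient of $H_T^*(N;\mathbb Z)$ by the ideal generated by $\ell_T^*=H^2(BT;\mathbb Z)$. See [2, Section 2].

Now let $N$ be a Hamiltonian GKM space. For an edge $e=(p,q)$, let $S_e$ be its sphere and let $\eta(e)$ be the weight of $T_pS_e$. For $\alpha\in H_T^2(N;\mathbb R)$ we have
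$$\alpha(p)-\alpha(q)=\Big(\int_{S_e}\alpha\Big)\,\eta(e),\qquad \phi(q)-\phi(p)=\Big(\int_{S_e}\omega\Big)\,\eta(e).\tag{2.1}$$

Two weights are **coprime** if no integer greater than one divides both in $\ell_T^*$. The next statement is an integral form of the theorem of Goresky, Kottwitz and MacPherson [10].

**Proposition 2.1** ([2, Appendix B]). Suppose that the weights at each fixed point are pairwise coprime. Then $H_T^*(N;\mathbb Z)$ consists of the maps $\alpha\colon N^T\to H^*(BT;\mathbb Z)$ such that $\eta(e)$ divides $\alpha(p)-\alpha(q)$ for every edge $e=(p,q)$.

In this situation the graph determines the ring $H^*(N;\mathbb Z)$, the Chern classes, and the integrals over the spheres $S_e$. This applies to $\Gamma$, because all but one of the weights at each vertex are primitive.

We use two further results.

**Theorem 2.2** ([17]). An equivariant complex line bundle on a compact $T$-manifold $Z$ is equivariantly trivial if its first Chern class vanishes in $H_T^2(Z;\mathbb Z)$.

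**Theorem 2.3** (Ohta and Ono [18]). A compact connected monotone symplectic four-manifold is diffeomorphic to a del Pezzo surface. In particular, its Euler characteristic is positive.

### 2.2 Extremal Contractions

We use the cone and contraction theorems as in [15]. For a smooth Fano variety $X$, we have $\operatorname{Pic}(X)=H^2(X;\mathbb Z)$ and $\chi(\mathcal O_X)=1$, and the nef cone is rational polyhedral.

Suppose that $b_2(X)=2$, and let $L$ be an integral generator of a boundary ray of the nef cone. A multiple of $L$ defines the contraction $f\colon X\to X'$ of an extremal ray. It contracts exactly the curves on which $L$ has degree zero. If $f$ is birational, then either its exceptional locus is an irreducible divisor, or this locus has codimension at least two. In the second case $f$ is called **small**.

**Theorem 2.4.** Let $f$ be a birational contraction of a $K_X$-negative extremal ray of a complex projective manifold $X$ of complex dimension $n$.

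1. (Ionescu, Wiśniewski [22].) If $F$ is an irreducible component of a positive-dimensional fiber, then $\dim F+\dim\operatorname{Exc}(f)\geq n$. In particular, $2\dim\operatorname{Exc}(f)\geq n$.
2. (Kawamata [14].) If $n=4$ and $f$ is small, then $\operatorname{Exc}(f)$ is a disjoint union of copies of $\mathbb CP^2$, each contracted to a point and each with normal bundle $\mathcal O(-1)^{\oplus2}$.

## 3 Constructing a Positive Hamiltonian GKM Space with Graph $\Gamma$

Let $G$ be the Grassmannian of complex planes in $\mathbb C^4$, and let $S\to G$ be the tautological bundle. The torus $\widehat T=(S^1)^4$ acts on both. The construction rests on the following proposition.

**Proposition 3.1.** There is a smooth $\widehat T$-equivariant homomorphism of complex vector bundles
$$\iota\colon \Lambda^2S\otimes S\longrightarrow \operatorname{Sym}^3S$$
that is injective on every fiber.

### 3.1 Proof of Proposition 3.1

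Let $W$ be a two-dimensional Hermitian vector space. Let $\mathfrak h$ be the three-dimensional real space of traceless Hermitian endomorphisms of $W$. For $A\in\mathfrak h$ define
$$q_A\colon\Lambda^2W\to\operatorname{Sym}^2W,\qquad q_A(u\wedge u')=Au\cdot u'-u\cdot Au' .$$
Products are taken in the symmetric algebra of $W$. Diagonalizing $A$ shows that $q_A\neq0$ if $A\neq0$.

Define real-linear maps $\Phi$ on $\mathfrak h$ and $\Psi$ on $\mathfrak h\otimes\mathfrak h$, with values in $\operatorname{Hom}_{\mathbb C}(\Lambda^2W\otimes W,\operatorname{Sym}^3W)$, by
$$\Phi(A)(\delta\otimes w)=\sqrt{-1}\;q_A(\delta)\cdot w,\qquad \Psi(A\otimes B)(\delta\otimes w)=q_A(\delta)\cdot Bw .$$
These definitions are natural under isometries of Hermitian planes.

**Lemma 3.2.** Let $A\in\mathfrak h$, and let $\tau\in\mathfrak h\otimes\mathfrak h$ be a symmetric tensor. If $\Phi(A)+\Psi(\tau)$ is not injective, then $A=0$ and $\tau$ is $SU(W)$-invariant.

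*Proof.* Choose an orthonormal basis $e_1,e_2$ of $W$ and put $\delta=e_1\wedge e_2$. Let $J$ be the antilinear map with $Je_1=e_2$ and $Je_2=-e_1$. Extend it multiplicatively to the symmetric and exterior algebras.

We have $J\delta=\delta$, and $JB=-BJ$ for all $B\in\mathfrak h$. Hence $Jq_B(\delta)=-q_B(\delta)$. It follows that the complex-linear map
$$w\longmapsto(\Phi(A)+\Psi(\tau))(\delta\otimes w)$$
commutes with $J$. Since $J^2=-1$ on $W$, no complex line in $W$ is $J$-invariant. So if this map is not injective, it is zero.

As a real representation of $SU(W)$, the space $\mathfrak h\oplus\operatorname{Sym}^2\mathfrak h$ is the sum of three irreducible representations, of dimensions $3$, $5$ and $1$. They are pairwise non-isomorphic. Therefore the kernel of the equivariant map $(A,\tau)\mapsto\Phi(A)+\Psi(\tau)$ is a sum of some of them.

The one-dimensional summand lies in the kernel, because there is no non-zero $SU(W)$-equivariant map $W\to\operatorname{Sym}^3W$. For $A\neq0$, both $\Phi(A)$ and $\Psi(A\otimes A)$ are non-zero, because the symmetric algebra has no zero divisors. So the other two summands do not lie in the kernel. $\square$

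*Proof of Proposition 3.1.* For $r=1,\dots,4$, let $P_r$ be the orthogonal projection of $\mathbb C^4$ onto the $r$-th coordinate axis. For $W\in G$, let $\operatorname{pr}_W$ be the orthogonal projection onto $W$, and put
$$B_r=\operatorname{pr}_W\circ P_r|_W .$$
These are Hermitian endomorphisms of $W$ of rank at most one, and their sum is the identity. Let $A_r\in\mathfrak h$ be the traceless part of $B_r$. Then $A_1+\dots+A_4=0$. Moreover, $A_r=0$ implies $B_r=0$, so the $A_r$ are not all zero. Set
$$\tau=\sum_{r=1}^4A_r\otimes A_r,\qquad \iota_W=\Phi(A_1)+\Psi(\tau).$$
The map $\iota_W$ depends smoothly on $W$. It is $\widehat T$-equivariant, because $\widehat T$ acts by isometries that commute with each $P_r$.

Suppose that $\iota_W$ is not injective. By Lemma 3.2, $A_1=0$ and $\tau$ is invariant. Then $A_2+A_3+A_4=0$, so $\tau$ has rank at most two. A non-zero invariant symmetric tensor on $\mathfrak h$ has rank three, so $\tau=0$. But $\tau$ is a sum of squares of vectors that are not all zero. This is a contradiction. $\square$

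### 3.2 The Space and its GKM Graph

Let $E$ be the cokernel of $\iota$. It is a $\widehat T$-equivariant complex vector bundle of rank two. If $r_1,r_2$ are the equivariant Chern roots of $S$, then

- $\operatorname{Sym}^3S$ has roots $3r_1,\ 2r_1+r_2,\ r_1+2r_2,\ 3r_2$;
- $\Lambda^2S\otimes S$ has roots $2r_1+r_2,\ r_1+2r_2$.

So $E$ has roots $3r_1$ and $3r_2$. In particular, over the coordinate plane with indices $i,j$ its weights are $3\varepsilon_i$ and $3\varepsilon_j$.

Let $\pi\colon M\to G$ be the bundle of lines in $E$, and let $\mathcal O(-1)\subset\pi^*E$ be its tautological line bundle. The diagonal circle acts on $E$ by scalars. Hence $T$ acts on $M$, and the action is effective because it is effective on $G$. Put
$$h=-c_1(S),\qquad x=c_1(\mathcal O(1)),\qquad v=2x-3h .$$
We omit $\pi^*$ from the notation. Then $H^2(M;\mathbb Z)=\mathbb Zx\oplus\mathbb Zh$, and $v$ is the first Chern class of the vertical tangent bundle $T_\pi$.

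**Proposition 3.3.** The manifold $M$ has a symplectic form that makes it a positive Hamiltonian GKM space with graph $\Gamma$. Its total Chern class is $c(G)(1+v)$. In particular,
$$c_1(M)=2x+h,\qquad c_2(M)=7h^2+4hv,\qquad p_1(M)=2h^2+v^2 .\tag{3.1}$$

*Proof.* We use the standard coupling construction. Choose an invariant Hermitian metric and an invariant unitary connection on $E$. The induced connection on $\mathcal O(1)$ has an invariant Chern form $\kappa$, which is positive on the fibers of $\pi$.

Let $\omega_G$ be an invariant Kähler form on $G$. For large $K$, the form $\omega=\kappa+K\pi^*\omega_G$ tames the invariant almost complex structure given by the splitting $TM=T_\pi\oplus\pi^*TG$. So $\omega$ is symplectic, and this splitting computes its Chern classes and its weights. The action is Hamiltonian, since $M$ is simply connected.

The Grassmannian $G$ is a quadric in $\mathbb CP^5$. Thus
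$$c(G)=(1+h)^6(1+2h)^{-1}=1+4h+7h^2+\cdots,$$
which gives (3.1).

Denote by $(i,j)$ the line of weight $3\varepsilon_i$ over the coordinate plane with indices $i,j$. These are all the fixed points. The weights at $(i,j)$ are
$$3(\varepsilon_j-\varepsilon_i),\qquad \varepsilon_k-\varepsilon_j,\qquad \varepsilon_k-\varepsilon_i\qquad(k\notin\{i,j\}).$$
They are pairwise linearly independent, so the action is GKM.

The fibers over the fixed points of $G$ give the edges of type I. Next consider the invariant sphere in $G$ that joins the planes $\{i,j\}$ and $\{i,k\}$. It is fixed pointwise by the kernel of $\varepsilon_k-\varepsilon_j$ in $\widehat T$. This group acts on $E$ over the sphere with two distinct characters. So $E$ splits there into two invariant line bundles. The corresponding sections of $M$ join $(i,j)$ to $(i,k)$, and $(j,i)$ to $(k,i)$. These are the edges of types II and III. All weights are now accounted for, so the graph is $\Gamma$.

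For $r=1,\dots,4$, the diagonal circle acts trivially on $\mathcal O(1)\otimes\mathbb C_{3\varepsilon_r}$. The $T$-equivariant first Chern class $y_r$ of this line bundle lifts $x$ and satisfies
$$y_r(i,j)=3(\varepsilon_r-\varepsilon_i).\tag{3.2}$$
Likewise, $h$ has a lift with the values $2\varepsilon_1-\varepsilon_i-\varepsilon_j$. By (2.1), the integrals over the invariant spheres are as follows.

| Type | $x$ | $h$ | $c_1=2x+h$ |
|---|---|---|---|
| I | 1 | 0 | 2 |
| II | 0 | 1 | 1 |
| III | 3 | 1 | 7 |

Hence the space is positive. $\square$

**Remark 3.4.** Over an algebraically closed field of characteristic three, the Frobenius pullback $F^*S$ has the same weights as $E$. It is a subbundle of the trivial bundle of rank four, so its bundle of lines embeds in $\mathbb P^3\times G$. The classes $x$ and $h$ come from the two factors, and the anticanonical class $2x+h$ is ample. Thus $\Gamma$ is the graph of a smooth Fano fivefold in characteristic three. We do not use this fact in the proofs.

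## 4 The Manifold is not Homeomorphic to a Smooth Fano Variety

In this section we prove the following proposition and deduce Theorem 1.2.

**Proposition 4.1.** There is no smooth complex Fano fivefold $X$ with a graded ring isomorphism $H^*(X;\mathbb Z)\cong H^*(M;\mathbb Z)$ that preserves the rational Pontryagin classes and preserves $c_1$ modulo two.

### 4.1 The Riemann–Roch Polynomial

Put $d=h^2-4c_2(S)$. Since $v^2=c_1(E)^2-4c_2(E)=9d$, we have
$$H^*(M;\mathbb Q)=H^*(G;\mathbb Q)[v]/(v^2-9d).\tag{4.1}$$
Define
$$P(m,\sigma)=\int_M e^{(mv+\sigma h)/2}\,\widehat A(M).$$
The class $ax+bh$ equals $(mv+\sigma h)/2$ for $m=a$ and $\sigma=3a+2b$.

**Lemma 4.2.** We have
$$P(m,\sigma)=\frac{m}{192}\Big[(\sigma^2-9m^2+7)^2-132m^2+128\Big]\tag{4.2}$$
and
$$\int_M(ax+bh)^5=10\,ab^2(3a+b)^2.\tag{4.3}$$

*Proof.* On $G$, the classes $h^4$, $h^2c_2(S)$ and $c_2(S)^2$ have integrals $2$, $1$ and $1$. Therefore
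$$\int_Gh^4=2,\qquad\int_Gh^2d=-2,\qquad\int_Gd^2=10 .$$
Moreover,
$$\widehat A(G)=\Big(\frac{h/2}{\sinh(h/2)}\Big)^6\,\frac{\sinh h}{h}=1-\frac{h^2}{12}.$$
Integration over the fibers of $\pi$ sends a power series $g(v)$ to $(g(v)-g(-v))/v$, viewed as a series in $v^2=9d$. So it sends $e^{mv/2}\widehat A(T_\pi)$ to
$$\frac{\sinh(mv/2)}{\sinh(v/2)}=m\Big[1+\tfrac38(m^2-1)\,d+\tfrac9{640}(m^2-1)(3m^2-7)\,d^2\Big].$$
Multiplying by $e^{\sigma h/2}\widehat A(G)$ and integrating over $G$ gives
$$P(m,\sigma)=\frac m{192}\Big[\sigma^4-4\sigma^2-(m^2-1)(18\sigma^2-12)+27(m^2-1)(3m^2-7)\Big].$$
This is (4.2). Its homogeneous part of degree five, multiplied by $5!$, is (4.3). $\square$

**Lemma 4.3.** If $a,b>0$, then $L=ax+bh$ has the hard Lefschetz property. In particular, multiplication by $L^3$ is injective on $H^2(M;\mathbb R)$, and multiplication by $L$ is injective on $H^4(M;\mathbb R)$.

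*Proof.* Let $M_0\subset\mathbb CP^3\times G$ be the flag manifold of lines in $S$. Let $x_0$ be the hyperplane class of $\mathbb CP^3$, and put $v_0=2x_0-h$. Then
$$H^*(M_0;\mathbb Q)=H^*(G;\mathbb Q)[v_0]/(v_0^2-d).$$
By (4.1), the assignment $v\mapsto3v_0$ is an isomorphism of rational cohomology rings. It sends $L$ to $3ax_0+bh$, which is a Kähler class on $M_0$. $\square$

### 4.2 The First Chern Class

Suppose that $X$ is a Fano fivefold as in Proposition 4.1, and identify the two cohomology rings. Two automorphisms of this ring preserve the Pontryagin classes and $c_1$ modulo two:

- multiplication by $(-1)^k$ on $H^{2k}$;
- the automorphism induced by the fiberwise antipodal map of $M$, which fixes $h$ and sends $v$ to $-v$.

Both reverse the orientation. So we may assume that the identification preserves the orientation. The Hirzebruch–Riemann–Roch theorem then gives
$$\chi(X,\mathcal L)=P(m,\sigma)\quad\text{when}\quad c_1(\mathcal L)+\tfrac12c_1(X)=\tfrac12(mv+\sigma h).\tag{4.4}$$
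We determine $c_1(X)$ from the Todd genus, as Hirzebruch and Kodaira did for projective space [12].

**Lemma 4.4.** The identification can be chosen so that $c_1(X)=2x+h$.

*Proof.* Write $c_1(X)=mv+\sigma h$. This class is congruent modulo two to $c_1(M)=v+4h$. Hence $m$ and $\sigma$ are integers of opposite parity. Since $c_1(X)^5>0$, formula (4.3) gives $m>0$.

Put $k=\sigma^2-9m^2+7$. By (4.2) and (4.4), the equation $\chi(\mathcal O_X)=1$ reads
$$m\,(k^2-132m^2+128)=192 .\tag{4.5}$$
Suppose that $m$ is even. Then $\sigma$ is odd, so $k\equiv-m^2 \pmod 8$ and $k^2\equiv m^4\pmod{64}$. Thus
$$k^2-132m^2+128\equiv m^2(m^2-4)\equiv0\pmod{64}.$$
The left side of (4.5) is then divisible by $128$, which is impossible.

So $m$ is $1$ or $3$. If $m=3$, then $k^2=1124$, which is not a square. If $m=1$, then $k=\pm14$, and so $\sigma=\pm4$. The composition of the two automorphisms above preserves the orientation and exchanges $v+4h$ with $v-4h$. The lemma follows. $\square$

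### 4.3 Proof of Proposition 4.1 and Theorem 1.2

*Proof of Proposition 4.1.* By Lemma 4.4 we may assume that $c_1(X)=2x+h$. The ample cone of $X$ is convex and contains this class, and the volume (4.3) is positive on it. So the ample cone lies in the quadrant $\{ax+bh\mid a,b>0\}$.

Let $L=ux+wh$ be the primitive integral generator of the boundary ray of the nef cone on the side of $x$. Then $0\leq 2w<u$.

Suppose that $w=0$. Then $x$ is nef, so $2x-K_X$ is ample. By Kodaira vanishing, $\chi(X,2x)\geq0$. But (4.2) and (4.4) give
$$\chi(X,2x)=P(3,10)=\tfrac{3}{192}\,(676-1188+128)=-6 .$$
Therefore $w\geq1$ and $u\geq3$.

By (4.3), $L^5>0$. So the contraction $f\colon X\to X'$ defined by $L$ is birational, and Lemma 4.3 applies to $L$. As observed by de Cataldo and Migliorini [3], the hard Lefschetz property bounds the fibers of $f$. Indeed, a subvariety $V\subset X$ with $\dim f(V)=s$ satisfies $L^{s+1}[V]=0$, whereas $[V]\neq0$. Hence
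$$\dim f(V)\geq3\ \text{ if }\dim V=4,\qquad \dim f(V)\geq1\ \text{ if }\dim V=3.\tag{4.6}$$
Below, a *general section* means the preimage of a general hyperplane section of $X'$, for an embedding given by a multiple of $L$. There are two cases.

**Case 1: $f$ contracts an irreducible divisor $D$.** By (4.6), $\dim f(D)=3$. Let $\Sigma$ be the intersection of three general sections. By Bertini's theorem, $\Sigma$ is a smooth connected surface and $D\cap\Sigma$ is a non-empty reduced curve. The map $f$ contracts this curve to finitely many points.

The class $L|_\Sigma$ has positive square and has degree zero on each component of $D\cap\Sigma$. By the Hodge index theorem, every effective divisor supported on these components has negative square. Each component $C$ also satisfies $K_\Sigma\cdot C=K_X\cdot C<0$. So the components are $(-1)$-curves. They are disjoint, since the sum of two $(-1)$-curves that meet has non-negative square. It follows that
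$$c_1(X)\cdot C=1,\qquad D\cdot C=-1 .$$
The integral classes of degree zero on $C$ are the multiples of $L$. Thus $c_1(X)+D=rL$ for an integer $r$.

Multiply by $L^4$ and use $L^4D=0$. Differentiating (4.3) at $(u,w)$ in the direction $(2,1)$, we obtain
$$r=\frac{L^4c_1(X)}{L^5}=\frac15\Big(\frac2u+\frac2w+\frac{14}{3u+w}\Big).$$
Since $u\geq3$ and $w\geq1$, this gives $0<r\leq\frac{61}{75}$. This contradicts the integrality of $r$.

**Case 2: $f$ is small.** By Theorem 2.4(1), $\operatorname{Exc}(f)$ has a component of dimension three. By (4.6), its image has positive dimension. So a general section $H$ is a smooth fourfold that contains a curve contracted by $f$, and $H\cap\operatorname{Exc}(f)$ has dimension at most two.

The face of the cone of curves of $H$ on which $L$ vanishes is therefore non-zero. The class $K_H$ agrees with $K_X$ on this face, so it is negative there. Contract an extremal ray of the face. The exceptional locus lies in $H\cap\operatorname{Exc}(f)$, so this contraction is small.

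By Theorem 2.4(2), there is a plane $F\cong\mathbb CP^2$ in $H$ with $L|_F=0$ and with normal bundle $\mathcal O(-1)^{\oplus2}$ in $H$. The normal bundle of $H$ in $X$ is trivial on $F$. Hence
$$\int_Fp_1(X)=3+1+1=5 .$$
On the other hand, $L$ has degree zero on a line in $F$. So $x$ and $h$ have degrees $-tw$ and $tu$ on this line, for some integer $t\neq0$. By (3.1),
$$\int_Fp_1(X)=t^2\big(2u^2+(3u+2w)^2\big)>5 .$$
This contradiction completes the proof. $\square$

*Proof of Theorem 1.2.* The existence statement is Proposition 3.3. Let $N$ be any Hamiltonian GKM space with graph $\Gamma$. By Proposition 2.1, it has the integral cohomology ring and the Chern classes of $M$.

A homeomorphism from $N$ to a smooth Fano variety would preserve the rational Pontryagin classes, by Novikov's theorem [5]. It would also preserve the second Stiefel–Whitney class, which is $c_1$ modulo two. This is excluded by Proposition 4.1. $\square$

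## 5 The Graph has no Monotone Realization

We show that a realization of $\Gamma$ with $b<\frac32a$ would contain a monotone symplectic four-manifold of negative Euler characteristic. The four-manifold comes from the following lemma.

### 5.1 Slices in a Level Set of the Moment Map

**Lemma 5.1.** Let a torus $T$ act on a compact symplectic manifold $(N,\omega)$ with moment map $\phi$. Suppose that $0$ is a regular value and that $Z=\phi^{-1}(0)$ is non-empty. Suppose also that, for some integer $k\geq1$, every element of $k\,\ell_T^*$ vanishes in $H_T^2(Z;\mathbb Z)$.

Then $Z$ contains a non-empty compact symplectic submanifold $Y$ of $N$, without boundary, such that
$$\dim Y=\dim N-2\dim T,\qquad c(Y)=c(N)|_Y .$$

*Proof.* Let $\alpha\in\ell_T^*$. By Theorem 2.2, the bundle $Z\times\mathbb C_{k\alpha}$ is equivariantly trivial. So there is a smooth map $Z\to S^1$ that transforms under $T$ by the character $k\alpha$. Doing this for a basis of $\ell_T^*$ gives a smooth map
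$$g\colon Z\to T,\qquad g(t\cdot z)=t^k\,g(z).$$
The restriction of $g$ to each orbit is a surjective local diffeomorphism. Hence $Y=g^{-1}(1)$ is a non-empty compact submanifold without boundary, and
$$TZ|_Y=TY\oplus\mathfrak t .$$
Here $\mathfrak t$ denotes the trivial bundle of tangent spaces to the orbits.

The kernel of $\omega|_Z$ is $\mathfrak t$, so $Y$ is symplectic. Its symplectic normal bundle in $N$ has rank $2\dim T$ and contains $\mathfrak t$ as a Lagrangian subbundle. It is therefore isomorphic to the trivial bundle $\mathfrak t\otimes\mathbb C$. This gives the statement about Chern classes. $\square$

### 5.2 Proof of Theorem 1.3 and Corollary 1.4

*Proof of Theorem 1.3.* Use Proposition 2.1 to identify the equivariant and ordinary cohomology of $N$ with those of $M$. Then (3.1), (3.2) and the table in the proof of Proposition 3.3 hold for $N$.

Write $[\omega]=ax+bh$. By the table, the spheres of types I and II have areas $a$ and $b$. So $a,b>0$. Suppose for a contradiction that $b<\frac32a$.

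Identify $\mathfrak t^*$ with $\{\mu\in\mathbb R^4\mid\sum\mu_r=0\}$, and write $\phi=(\phi_1,\dots,\phi_4)$. Put $c=(3a+2b)/4$. By (2.1), after a translation of $\phi$ we have
$$\phi(i,j)=(3a+b)\,\varepsilon_i+b\,\varepsilon_j-c\,(\varepsilon_1+\dots+\varepsilon_4).$$
The coordinates of this point are
$$3a+b-c>0,\qquad b-c<0,\qquad -c,\qquad -c .\tag{5.1}$$
The inequality $b-c<0$ is our assumption on $b$.

**The origin is a regular value.** A critical point of $\phi$ is fixed by some circle in $T$. The component of the fixed set of that circle through this point contains a $T$-fixed point $p$. The moment image of the component lies in an affine plane through $\phi(p)$ that is parallel to two of the weights at $p$.

All weights are multiples of differences $\varepsilon_i-\varepsilon_j$. So such a plane is a level set of $\mu_r$ or of $\mu_r+\mu_s$, with $r\neq s$. By (5.1), no coordinate of $\phi(p)$ is zero. The sums of two coordinates of $\phi(p)$ are $\pm2c$ and $\pm\frac32a$, which are also non-zero. Hence $0$ is a regular value.

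The origin is the average of the images of the fixed points. By the convexity theorem [1], $Z=\phi^{-1}(0)$ is non-empty.

**The classes $y_r$ vanish on $Z$.** The function $\phi_r$ is Morse–Bott. Each of its critical components contains a $T$-fixed point. By (5.1), its only non-negative critical value is its maximum $3a+b-c$.

Let $F_r$ be the submanifold on which this maximum is attained. The gradient flow of an invariant metric shows that the inclusion $F_r\subset\{\phi_r\geq0\}$ is an equivariant homotopy equivalence. The fixed points in $F_r$ are the points $(r,j)$, and $y_r$ vanishes at each of them by (3.2). By Kirwan injectivity, $y_r$ vanishes in $H_T^2(F_r;\mathbb Z)$. Since $Z\subset\{\phi_r\geq0\}$, we conclude that
$$y_r|_Z=0\quad\text{in }H_T^2(Z;\mathbb Z),\qquad r=1,\dots,4 .\tag{5.2}$$

**The four-manifold.** By (3.2), $y_r-y_s$ is the constant class $3(\varepsilon_r-\varepsilon_s)$. These classes generate $3\,\ell_T^*$. So by (5.2), Lemma 5.1 applies with $k=3$. It gives a compact symplectic four-manifold $Y\subset Z$ with $c(Y)=c(N)|_Y$. Replace $Y$ by one of its components.

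The class $y_r$ lifts $x$, so (5.2) gives $x|_Y=0$ and $v|_Y=-3h$. By (3.1), the following hold on $Y$:
$$[\omega]=bh,\qquad c_1(Y)=h,\qquad c_2(Y)=7h^2-12h^2=-5h^2 .$$
Thus $Y$ is monotone, and its Euler characteristic is
$$\int_Yc_2(Y)=-\frac5{b^2}\int_Y\omega^2<0 .$$
This contradicts Theorem 2.3. Hence $b\geq\frac32a$. A monotone form would have $b=\frac12a$, so $N$ is not monotone. $\square$

*Proof of Corollary 1.4.* We first show that a Hamiltonian GKM space $N$ with graph $\Gamma$ has no invariant compatible Kähler structure. Suppose that it has one. It then carries a holomorphic vector field with a finite non-empty zero set. So $H^{2,0}(N)=0$ by the theorem of Carrell and Lieberman [4], and $N$ is projective.

The $T$-action extends to an algebraic action of the complexified torus. By Borel's fixed point theorem, applied to Chow varieties, every curve in $N$ is homologous to an invariant effective cycle. Such a cycle is a sum of spheres $S_e$, so these spheres generate the cone of curves. Since $c_1(N)$ is positive on each of them, it is ample by Kleiman's criterion [6].

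Average a Kähler form in the class $c_1(N)$ over $T$. The result is a monotone form, and the action is Hamiltonian for it because $N$ is simply connected. The complex structure is unchanged, so the graph is still $\Gamma$. This contradicts Theorem 1.3.

Now let $r\geq0$, and let $T\times(S^1)^r$ act on $M\times\mathbb CP^r$, with the standard action on the second factor. This is a positive Hamiltonian GKM space of dimension $10+2r$ and complexity two.

Let $N'$ be any Hamiltonian GKM space with the same graph. A component $N$ of the fixed set of $(S^1)^r$ in $N'$ is a Hamiltonian GKM space with graph $\Gamma$. Its normal weights are the same at all of its fixed points, so its normal bundle has vanishing first Chern class. Thus, if $N'$ is monotone, so is $N$. If $N'$ has an invariant compatible Kähler structure, so does $N$. Both possibilities have been excluded. $\square$
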